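\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rK}{\tilde K}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}
\title[K-theory for holomorphic maps in several variables]{The K-theory of the C*-algebras associated to holomorphic maps in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $K$-theory of the $C^*$-algebra of a holomorphic map in several variables acting on its Julia set. For a polynomial-like map whose Julia set equals its filled Julia set, we compute it from the topology of the critical points in the Julia set, and we determine exactly which Kirchberg algebras arise. We also construct a one-parameter family of holomorphic endomorphisms of a fixed projective space, of fixed degree, in which every countable abelian group occurs as $K_1$. In contrast with Hume's results in one variable, isomorphism of these algebras is therefore Borel complete. For endomorphisms with rational coefficients we show that it is undecidable. Our tools are a transfer class in $KK$-theory and a way of encoding simplicial complexes in slices of the graph of a Weierstrass function.
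\end{abstract}
\maketitle

\section{Introduction}
A holomorphic endomorphism $f$ of the projective space $\PP^k$ is given by $k+1$ homogeneous polynomials of a common degree $d\geq2$ whose only common zero is the origin. Its most chaotic behaviour takes place on the \emph{Julia set} $J_f$, by which we always mean the support of the equilibrium measure. There is a parallel theory for the polynomial-like maps of Dinh and Sibony \cite{DS03}, and we refer to \cite{DS10} for an account of both.

When $k=1$, Kajiwara and Watatani \cite{KW05} attached to $f:J_f\to J_f$ a $C^*$-algebra $\OO_{f,J_f}$ and showed that it is a unital UCT Kirchberg algebra. By the Kirchberg--Phillips Theorem \cite{Phi}, to know such an algebra is to know the triple $(K_0,[1],K_1)$. Early calculations for branched coverings are due to Deaconu and Muhly \cite{DM}, and Nekrashevych \cite{Nek} treated hyperbolic post-critically finite rational functions.

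Hume \cite{Hum} then found this triple for every rational function. The groups are always finitely generated, the polynomials of a given degree produce finitely many algebras, and the family $z^2+c$ produces four. His calculation relies on the absence of wandering domains, the classification of Fatou components and the finiteness of the critical set.

None of these is available when $k\geq2$. The algebra is still defined, and its structure theory is covered by \cite{MT,BKL}, but we know of no general results on its $K$-theory. On the topological side, Hruska and Roeder \cite{HR} have shown that Fatou sets in $\PP^2$ often have infinitely generated homology.

In this paper we determine what replaces the count of critical points in Hume's formula, and how complicated the answer can be. The replacement is the topological $K$-theory of the compact set of critical points in $J_f$. It fits into an exact sequence for every $f$, and it gives the complete answer for polynomial-like maps whose Julia set and filled Julia set agree. We then show that this term is as complicated as it could possibly be, even when the dimension and the degree are fixed and only one real parameter varies. Thus no classification by finitely many integers survives in high dimension, and no algorithm decides whether $K_1$ vanishes.

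\section{Statement of Results}
\subsection{$K$-theory and the critical set}
A \emph{polynomial-like map} is a proper holomorphic map $f:U\to V$ of topological degree $D\geq 2$, where $U\Subset V\subseteq\CC^k$ are open and $V$ is bounded and convex. Its \emph{filled Julia set} is $K_f=\bigcap_nf^{-n}(V)$. Every polynomial map of $\CC^k$ that extends to an endomorphism of $\PP^k$ restricts to such a map.

Let $f$ be an endomorphism of $\PP^k$ or a polynomial-like map. We call a non-empty compact set $X$ \emph{admissible} if $f^{-1}(X)=X$ and the regular values of $f$ are dense in $X$. The Julia set is always admissible. We write $C_{f,X}$ for the set of critical points of $f$ in $X$, and $\OO_{f,X}$ for the Cuntz--Pimsner algebra defined by the transfer operator
$$\Phi(a)(y)=\sum_{f(x)=y}\operatorname{ind}_f(x)a(x),\qquad a\in C(X),$$
where $\operatorname{ind}_f$ is the local degree. We construct a class $\tau$ in $KK(C(X),C(X))$ which plays the role of $\Phi$ in $K$-theory.

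\begin{result}{Theorem 1 (\ref{triangle})}
For admissible $X$ there are exact sequences, with $i$ in $\ZZ/2$,
$$\cdots\to K^i(C_{f,X})\to K_i(\OO_{f,X})\to M_i\to K^{i+1}(C_{f,X})\to\cdots,$$
$$0\to\operatorname{coker}(1-\tau|K^i(X))\to M_i\to\ker(1-\tau|K^{i+1}(X))\to0.$$
\end{result}

On a filled Julia set we can evaluate these sequences completely.

\begin{result}{Theorem 2 (\ref{formula})}
Let $f$ be polynomial-like with $K_f$ admissible, for instance with $K_f=J_f$, and let $Z=C_{f,K_f}$. Then $(K_0,[1],K_1)$ of $\OO_{f,K_f}$ is
$$(\ZZ/(D-1),\,1,\,0)\ \text{ if }Z=\emptyset,\qquad(\ZZ\oplus\rK^0(Z),\,(1,0),\,K^1(Z))\ \text{ if }Z\neq\emptyset.$$
\end{result}

For $k=1$ and $K_f=J_f$ this agrees with Hume's formula for polynomials.

\subsection{The algebras that occur}
Our main result is the following. A \emph{family} of maps $f_c$, $c\in[0,1]$, will always be given by rational functions whose coefficients lie in $\QQ[c]$. We write $\ZZ^\infty$ for the free abelian group of countably infinite rank.

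\begin{result}{Theorem 3 (\ref{main})}
There are $k$, $d$ and a family $f_c$ of holomorphic endomorphisms of $\PP^k$ of degree $d$ with the following properties. Every $\OO_{f_c,J_{f_c}}$ is a unital UCT Kirchberg algebra, and for any countable abelian groups $G_0,G_1$ there is $c$ in $[0,1]$ with
$$K_0(\OO_{f_c,J_{f_c}})\simeq\ZZ[1]\oplus\ZZ^\infty\oplus G_0,\qquad K_1(\OO_{f_c,J_{f_c}})\simeq G_1.$$
\end{result}

For polynomial-like maps the summand $\ZZ^\infty$ can be removed, which gives the exact range of Theorem 2. Say that a unital $C^*$-algebra has \emph{split unit} if $[1]$ generates an infinite cyclic direct summand of $K_0$. Recall that $f$ is \emph{exact} on $J_f$ if each non-empty relatively open subset is mapped onto $J_f$ by some iterate.

\begin{result}{Theorem 4 (\ref{range})}
The algebras $\OO_{f,J_f}$ of polynomial-like maps $f$ which are exact on $J_f=K_f$ are precisely the Cuntz algebras $\OO_n$, $2\leq n<\infty$, and the unital UCT Kirchberg algebras with split unit. All of the latter occur in a single family.
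\end{result}

Finitely generated groups can be realized on projective space with no extra summand, if the dimension is allowed to vary.

\begin{result}{Theorem 5 (\ref{quadratic})}
Every unital UCT Kirchberg algebra with split unit and finitely generated $K$-theory is isomorphic to $\OO_{f,J_f}$ for a degree two endomorphism $f$ of some $\PP^k$.
\end{result}

\subsection{Applications}
These results rule out a classification in two different senses.

\begin{result}{Corollary 6 (\ref{borel})}
For the family of Theorem 3, isomorphism of countable graphs is Borel reducible to the relation $\OO_{f_c,J_{f_c}}\simeq\OO_{f_{c'},J_{f_{c'}}}$ on $[0,1]$. In particular, this relation is not Borel.
\end{result}

\begin{result}{Theorem 7 (\ref{undecidable})}
For some fixed $k$ and $d$, no algorithm decides whether $K_1(\OO_{f,J_f})=0$ for degree $d$ endomorphisms $f$ of $\PP^k$ with rational coefficients. Nor does any algorithm decide whether two such endomorphisms have isomorphic algebras.
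\end{result}

Our dimensions are large and we have not tried to minimize them. We do not know whether the summand $\ZZ^\infty$ in Theorem 3 can be avoided.

\section{Methods}
\subsection{The transfer class}
Pimsner's exact sequence involves the class of the correspondence of $f$, which is defined only on the ideal $C_0(X\setminus C_{f,X})$. Since $f$ is holomorphic, it has a wrong-way map in $K$-theory which does not see the branching. We use it to extend Pimsner's class to $C(X)$. The map in Pimsner's sequence then factors into two maps, one recording the critical set and the other the dynamics. The construction adapts the wrong-way maps of Connes and Skandalis \cite{CS} and Connes' deformation to the normal cone \cite{Con} to arbitrary compact subsets. Approximating $K_f$ by preimages of a simple set, as Nekrashevych does in \cite{Nek}, then gives Theorem 2.

\subsection{Prescribing the critical set}
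The Julia set of $4x(1-x)$ is $[0,1]$, and the critical point escapes once the coefficient $4$ is increased. We perturb products of this map in a similar way, by an amount $\rho(x)\geq0$ that depends on the point. The critical points that survive are those where $\rho$ vanishes. This lets us insert any semi-algebraic slice of an auxiliary Julia set into the critical set.

\subsection{The Weierstrass function}
Our auxiliary Julia sets are built from graphs of a Weierstrass function. Suitable combinations of this function read the itinerary of the parameter $c$, one symbol at each scale, and multiplication of coordinates adds scales. These two operations suffice to describe any countable flag complex of dimension three.

That one fractal can encode arbitrary sets is a theme of the model theory of the real field; see \cite{FHW}. Those results allow projections and complements, which destroy cohomology, and we do not use them. Our proof of Theorem 7 borrows from Richardson \cite{Ric} the idea of detecting integers with the sine function.

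\section{Organization}
Section \ref{background} collects background. We construct the transfer class in Section \ref{sectransfer} and prove Theorem 2 in Section \ref{secfilled}. Section \ref{secreal} contains the perturbation argument and Theorem 5. In Section \ref{secW} we turn slices of Weierstrass graphs into holomorphic maps, and in Section \ref{secuniversal} we show that one family of slices has arbitrary $K$-theory. The applications are in Section \ref{secapp}.

\section{Background}\label{background}
\subsection{Holomorphic dynamical systems}
Let $f:U\to V$ be polynomial-like, or an endomorphism of $U=V=\PP^k$, in which case $D=d^k$. By \cite{DS03,DS10}, there is a probability measure $\mu$ such that $D^{-n}(f^n)^*\nu\to\mu$ for every smooth probability measure $\nu$ with compact support in $V$. It satisfies $f^*\mu=D\mu$ and gives no mass to the critical set. For polynomial-like maps its support $J_f$ lies in $K_f$. It follows that images and preimages of null sets are null, and that $J_f$ is admissible.

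\subsection{$KK$-theory}
All spaces are locally compact and second countable, and $K^i(Y)=K_i(C_0(Y))$. We write $\otimes$ for the Kasparov product, read from left to right. We use the Thom isomorphism in $KK$ for spin$^c$ vector bundles \cite{Kas}, and the fact that $KK$ is a triangulated category in which semi-split extensions give exact triangles \cite{MN}.

A local homeomorphism $q:Y\to Y'$ defines a class $q_!$ in $KK(C_0(Y),C_0(Y'))$. It is represented by the completion of $C_c(Y)$ in the inner product given by summation over the fibres. These classes are functorial, and for an open inclusion $q_!$ is extension by zero. They commute with restriction to a closed subset of $Y'$ and its preimage, and hence are invariant under homotopies of local homeomorphisms.

\subsection{The $C^*$-algebras}
For admissible $X$, let $E$ be the $C(X)$-correspondence $C(X)$ with $a\cdot\xi\cdot b=a\xi(b\circ f)$ and $\langle\xi,\eta\rangle=\Phi(\overline\xi\eta)$. By definition, $\OO_{f,X}$ is its Cuntz--Pimsner algebra. It is separable, unital and nuclear, and satisfies the UCT \cite[Corollary 7.4, Proposition 8.8]{Kat}.

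Regular values are dense in $X$, so $f|_X$ fails to be locally injective exactly on $C_{f,X}$. Writing $X^\circ=X\setminus C_{f,X}$, the ideal acting compactly on $E$ is therefore $C_0(X^\circ)$ \cite[Theorem 3.11]{MT}. Let $\iota$ be the class of its inclusion into $C(X)$. By \cite[Section 4]{Pim}, the Toeplitz extension gives an exact triangle
\begin{equation}\label{pimsner}
C_0(X^\circ)\xrightarrow{\ \iota-(f|_{X^\circ})_!\ }C(X)\longrightarrow\OO_{f,X}\longrightarrow,
\end{equation}
whose second arrow is the unital inclusion.

The next fact is proved as in \cite{KW05,KW06}, using an orbit representation as in \cite{BKL}.

\begin{prop}\label{kirchberg}
If a polynomial-like map $f$ is exact on $J_f$, then $\OO_{f,J_f}$ is a unital UCT Kirchberg algebra.
\end{prop}
\begin{proof}
The grand orbit of the critical set is $\mu$-null. The fixed points of $f^n$ form a compact analytic subset of $V$, so they are finite in number. Any of them outside that grand orbit satisfies $\mu\{x\}=D^n\mu\{x\}$ and is null. Hence some grand orbit $\Gamma\subseteq J_f$ contains neither critical nor periodic points. It is dense by exactness.

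Let $C(J_f)$ act on $\ell^2(\Gamma)$ by multiplication, and set $S\delta_y=D^{-1/2}\sum_{f(z)=y}\delta_z$. Then $\xi\mapsto D^{1/2}\xi S$ is a covariant representation of $E$, injective on $C(J_f)$. It admits a gauge action because $\Gamma$ has no periodic points. So it is faithful on $\OO_{f,J_f}$ \cite[Theorem 6.4]{Kat}.

Let $b\geq0$ be non-zero. After scaling, $\langle b\delta_y,\delta_y\rangle=3$ for some $y$ in $\Gamma$. Choose a finite sum $b_0=\sum_ja_jS^{m_j}S^{*n_j}a_j'$ with $a_j,a'_j$ in $C(J_f)$ and $\|b-b_0\|<1$. Choose a neighbourhood $N$ of $y$ on which every $f^{m_j}$ is injective and for which $f^{m_j}(N)\cap f^{n_j}(N)=\emptyset$ whenever $m_j\ne n_j$. The compression of $b_0$ to $\ell^2(\Gamma\cap N)$ is multiplication by $\sum_{m_j=n_j}D^{-m_j}a_ja_j'$. After shrinking $N$, this function is within $1$ of $3$ on $N$.

Take a non-zero continuous $\chi\geq0$ supported in $N$. By exactness, $\Phi^n(\chi^2)>0$ everywhere for some $n$. Then $v=\chi S^n(D^{-n}\Phi^n(\chi^2))^{-1/2}$ is an isometry with range in $\ell^2(\Gamma\cap N)$. Thus $\|v^*bv-3\|<2$, and $v^*bv$ is invertible. So the algebra is simple and purely infinite.
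\end{proof}

\subsection{Semi-algebraic sets}
All semi-algebraic sets and maps will be defined over $\QQ$. We need to describe them by one equation.

\begin{lemma}\label{slack}
Let $S$ be a closed semi-algebraic subset of a compact box $B$. There is a rational polynomial $h(z,u)$ whose zero set in $B\times[0,1]^e$ projects homeomorphically onto $S$, and which is a sum of squares and of monomials in $u$. The number $e$ may be taken of either parity.
\end{lemma}
\begin{proof}
By the Finiteness Theorem \cite[Theorem 2.7.2]{BCR}, $S=\bigcup_i\bigcap_j\{g_{ij}\geq0\}$ for finitely many polynomials with real algebraic coefficients. Scale them so that $|g_{ij}|\leq1$ on $B$, and put
$$h=\sum_{i,j}\big((u'_{ij}-u_{ij}-g_{ij})^2+u_{ij}u'_{ij}\big)+\prod_i\sum_ju_{ij}.$$
The first sum vanishes exactly when $u'_{ij}$ and $u_{ij}$ are the positive and negative parts of $g_{ij}$. The product then vanishes exactly over $S$.

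The coefficients lie in a field $\QQ(\alpha)$, where we may assume that $\alpha$ is the only root in $[0,1]$ of its minimal polynomial $P$. Replace $\alpha$ by a new variable $u_0$ and add $P(u_0)^2$. To change the parity of $e$, add one more variable as a summand.
\end{proof}

\section{The transfer class}\label{sectransfer}
Let $f:U\to V$ be as in Section \ref{background}. We regard $U$ and $V$ as open subsets of $\PP^k$.

\begin{prop}\label{transfer}
For each compact $Y\subseteq V$, with preimage $X$, there is a class $\tau_Y$ in $KK(C(X),C(Y))$ such that
\begin{enumerate}
\item the classes $\tau_Y$ commute with restriction to closed subsets of $Y$, and
\item $\iota\otimes\tau_Y=(f|_{X^\circ})_!$, where $X^\circ$ is the set of non-critical points in $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Embed $\PP^k$ smoothly in some $\RR^{2n}$, with normal bundle $\nu$, tubular neighbourhood $N$ and nearest point retraction $\pi:N\to\PP^k$. Give $T\PP^k$ its complex spin$^c$ structure, and give $\nu$ the spin$^c$ structure for which $T\PP^k\oplus\nu=\PP^k\times\RR^{2n}$ has the standard one. Let $\delta$ be the injectivity radius of $\PP^k$, and consider the open set
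$$O=\{(y,z)\in Y\times N:\pi z\in U,\ \operatorname{dist}(y,f(\pi z))<\delta\}\overset{j}{\hookrightarrow}Y\times\RR^{2n}.$$
Let $\mathcal E$ be the spin$^c$ bundle on $O$ with fibres $T_y\PP^k\oplus\nu_{\pi z}$. It has the section
$$e(y,z)=(\exp_y^{-1}f(\pi z),\ z-\pi z),$$
whose zero set is $\{(f(x),x):x\in X\}\simeq X$. Put
$$W=\{(y,z,u,r):(y,z)\in O,\ u\in\mathcal E_{(y,z)},\ r\in[0,1],\ e(y,z)=ru\}.$$
The part of $W$ with $r=0$ is the total space of $\mathcal E|_X$, and the rest is $O\times(0,1]$. So the restriction $\mathrm{res}_0$ to $r=0$ is a $KK$-equivalence. We define
$$\tau_Y=\mathrm{Thom}(\mathcal E|_X)\otimes\mathrm{res}_0^{-1}\otimes\mathrm{res}_1\otimes j_!\otimes\mathrm{Thom}(Y\times\RR^{2n})^{-1}.$$
Each factor commutes with restriction in $Y$, which proves (1).

For (2), choose an open ball $B$ about $0$ in $\RR^{2n}$ such that $(f(x),x+\xi)\in O$ for all $x\in X$ and $\xi\in B$. Define $\Theta:X^\circ\times B\times[0,1]\to W$ by
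$$\Theta(x,\xi,r)=\big(f(x),\,x+r\xi,\,r^{-1}e(f(x),x+r\xi),\,r\big).$$
At $r=0$ the third entry is its limit $L_x\xi$, where $L_x=f'(x)\oplus1_{\nu_x}$ is invertible.

The map $\Theta$ is a local homeomorphism. This is clear for $r>0$, since $f:X^\circ\to Y$ is one. Near a point with $r=0$, trivialize $\mathcal E$ smoothly and let $g_y$ be the local inverse of $z\mapsto e(y,z)$. Then
$$(y,z,u,r)\mapsto\big(g_y(0),\,r^{-1}(g_y(ru)-g_y(0)),\,r\big)$$
extends continuously to $r=0$ and is a local inverse of $\Theta$.

Restricting $\Theta_!$ to $r=0$ and $r=1$ gives $(\Theta_0)_!\otimes\mathrm{res}_0^{-1}\otimes\mathrm{res}_1=(\Theta_1)_!$. The maps $(x,\xi)\mapsto(f(x),tx+\xi)$ form a homotopy of local homeomorphisms from $f\times1$ to $j\circ\Theta_1$. The inclusion $B\subseteq\RR^{2n}$ is a $KK$-equivalence, so we may cancel it and obtain
$$L_!\otimes\mathrm{res}_0^{-1}\otimes\mathrm{res}_1\otimes j_!=(f|_{X^\circ}\times1_{\RR^{2n}})_!,$$
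where $L:X^\circ\times\RR^{2n}\to\mathcal E|_X$. Since $f'(x)$ is complex linear, $L$ is an isomorphism of spin$^c$ bundles onto $\mathcal E|_{X^\circ}$. Naturality of Thom classes now gives (2).
\end{proof}

\begin{thm}\label{triangle}
Let $X$ be admissible, let $\tau=\tau_X$, and let $M$ be a cone of $1-\tau$. There is an exact triangle
$$C(C_{f,X})\xrightarrow{\ \alpha\ }\OO_{f,X}\xrightarrow{\ \gamma\ }M\longrightarrow.$$
For $a$ in $K^*(X)$, the map $\alpha$ sends $a|_{C_{f,X}}$ to the image of $(1-\tau)a$, and $\gamma$ sends the image of $a$ in $K_*(\OO_{f,X})$ to its image in $K_*(M)$.
\end{thm}
\begin{proof}
By Proposition \ref{transfer}, the first arrow in \eqref{pimsner} is $\iota\otimes(1-\tau)$. The cone of $\iota$ is $C(C_{f,X})$. The octahedral axiom gives the triangle and both compatibilities.
\end{proof}

Taking $K$-theory, with $M_i=K_i(M)$, gives Theorem 1.

\section{The $K$-theory of a polynomial-like map acting on its filled Julia set}\label{secfilled}
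The transfer enlarges the set on which a $K$-theory class is defined. After finitely many steps this set is convex.

\begin{lemma}\label{nilpotent}
Let $f$ be polynomial-like and $\tau=\tau_{K_f}$. Then $\tau[1]=D[1]$, and each class in $K^*(K_f)$ is sent into $\ZZ[1]$ by some power of $\tau$.
\end{lemma}
\begin{proof}
Let $B_0\subseteq V$ be the convex hull of $\overline U$, and let $B_n=f^{-n}(B_0)$. These compact sets decrease to $K_f$, so every class on $K_f$ extends to some $B_n$. By Proposition \ref{transfer}(1), if $a$ extends to $B_{n+1}$ then $\tau a$ extends to $B_n$. As $K^*(B_0)=\ZZ[1]$, the second claim follows.

Also $\tau_{B_0}[1]$ is a multiple of $[1]$. Restricting to a regular value and applying Proposition \ref{transfer}(2) shows that the multiple is $D$.
\end{proof}

\begin{thm}\label{formula}
Let $f$ be polynomial-like with $K_f$ admissible, and let $Z=C_{f,K_f}$. Then $K_1(\OO_{f,K_f})\simeq K^1(Z)$. If $Z=\emptyset$, then $K_0(\OO_{f,K_f})\simeq\ZZ/(D-1)$ is generated by $[1]$. Otherwise $[1]$ has infinite order and $K_0(\OO_{f,K_f})\simeq\ZZ[1]\oplus\rK^0(Z)$.
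\end{thm}
\begin{proof}
By Lemma \ref{nilpotent}, $1-\tau$ is multiplication by $1-D$ on $\ZZ[1]$ and is invertible on $K^*(K_f)/\ZZ[1]$. Hence $K_1(M)=0$, and $K_0(M)\simeq\ZZ/(D-1)$ is generated by $\gamma[1]$. In particular $\gamma$ is onto. Theorem \ref{triangle} therefore gives $K_1(\OO_{f,K_f})\simeq K^1(Z)$ and an exact sequence
$$0\to K^0(Z)\xrightarrow{\ \alpha\ }K_0(\OO_{f,K_f})\xrightarrow{\ \gamma\ }\ZZ/(D-1)\to0,\qquad\alpha[1_Z]=(1-D)[1].$$
This settles the case $Z=\emptyset$.

Otherwise write $K^0(Z)=\ZZ[1_Z]\oplus\rK^0(Z)$ using a base point. The map $(n,a)\mapsto n[1]+\alpha(a)$ from $\ZZ\oplus\rK^0(Z)$ is onto. If $(n,a)$ is in its kernel, then $n=(1-D)m$ for some $m$, and $\alpha(m[1_Z]+a)=0$. So $m=0$ and $a=0$.
\end{proof}

\section{Maps with real Julia sets}\label{secreal}
From now on $T(x)=4x(1-x)$, applied coordinatewise to vectors. We fix an integer $p\geq10$ large enough for Lemma \ref{signs}, whose proof is independent of everything else. Put $\lambda=2^p$ and $\Lambda=4\lambda$.

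\begin{defn}
A \emph{model} is a polynomial map $g(x,s)=(Tx,G(x,s))$ of $\CC^M\times\CC^l$ of one of two types.
\begin{enumerate}
\item[(I)] $l=m\geq0$ and $G(x,s)=\lambda s-a$, where $a$ consists of $m$ coordinates of $x$.
\item[(II)] $l=1$ and $G(x,s)=\Lambda s(1-s)-\beta(x)$, where $\beta(x)=\frac1m\sum_{i=1}^m(y_i^+-y_i^-)a_i$ and $a_i,y_i^+,y_i^-$ are $3m$ distinct coordinates of $x$.
\end{enumerate}
\end{defn}

Let $V=\{|x_j|<2,\ |s_i|<3\}$. Then $g^{-1}(\overline V)\subseteq V$, so $g$ is polynomial-like over $V$. If $g$ has type (II), or if $l=0$, its quadratic part vanishes only at the origin. Then $g$ extends to an endomorphism of $\PP^{M+l}$ of degree two, and we call $g$ \emph{regular}.

Let $Q=[0,1]^M\times[-1,2]^l$, with centre $o=(\frac12,\dots,\frac12)$. Write $x_j=(1-\cos\theta_j)/2$ with $\theta_j\in[0,\pi]$, and give $Q$ the maximum metric in the coordinates $(\theta,s)$. The inverse branches of $T$ are $\theta\mapsto\theta/2$ and $\theta\mapsto\pi-\theta/2$. Those of $\Lambda s(1-s)$ are
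$$\psi_\pm(u)=\tfrac12\big(1\pm\sqrt{1-4u/\Lambda}\big),\qquad\text{with }|\psi_\pm'|\leq2/\Lambda\text{ and }|\psi_\pm''|\leq1/\Lambda\text{ on }[-2,3].$$
So for both types $g^{-1}(Q)\subseteq Q$, and over $Q$ the map $g$ has a full set of inverse branches, each $\frac12$-Lipschitz. Moreover $\partial G/\partial s$ is invertible on $g^{-1}(Q)$. Hence a point of $g^{-n}(Q)$ is critical for $g^n$ exactly when it lies in
$$\mathcal W_n=\{(x,s):\text{some }x_j\text{ is a critical point of }T^n\},$$
and then $T^nx_j\in\{0,1\}$.

We call a real polynomial $\rho(x,s)$ \emph{positive} if it is a sum of terms, each the square of a real polynomial times a product of factors $x_j$ and $1-x_j$. Each such term is the square of a smooth function of $(\theta,s)$, so $\sqrt\rho$ is Lipschitz on $Q$.

\begin{prop}\label{opening}
Let $g$ be a model, $n\geq1$, and $\rho$ a positive polynomial which vanishes on the forward $g^n$-orbit of each of its zeros in $Q$. For all small $\varepsilon>0$, the map
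$$f=o+\frac{g^n-o}{1-\varepsilon\rho}$$
restricts to a polynomial-like map over $V$ which is exact on $J_f=K_f$, and
$$C_{f,J_f}=K_g\cap\{\rho=0\}\cap\mathcal W_n.$$
If $g$ is regular and $\deg\rho\leq2^n$, then $f$ is an endomorphism of $\PP^{M+l}$ of degree $2^n$ with the same Julia set. If the terms of $\rho$ depend polynomially on $c\in[0,1]$, then one $\varepsilon$ works for all $c$.
\end{prop}
\begin{proof}
For small $\varepsilon$, $f$ is holomorphic near $\overline V$ and $f(\partial V)\cap\overline V=\emptyset$. So $f$ is polynomial-like on $U=V\cap f^{-1}(V)$, with the same degree $D$ as $g^n$.

We first construct inverse branches. For $0\leq r\leq\frac12$ and $y$ in $Q$, let $m_r(y)=o+(1-r^2)(y-o)$. On an angle coordinate this map is $\theta\mapsto\arccos((1-r^2)\cos\theta)$. Differentiating shows that $m_r(y)$ is $1$-Lipschitz in $y$ and $2$-Lipschitz in $r$.

Take $\varepsilon$ so small that $r(z)=\sqrt{\varepsilon\rho(z)}$ is at most $\frac12$ and is $\frac14$-Lipschitz on $Q$. Let $\gamma_1^0,\dots,\gamma_D^0$ be the inverse branches of $g^n$ on $Q$. For each $y$ in $Q$, the contraction
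$$z\mapsto\gamma_i^0(m_{r(z)}(y))$$
has a unique fixed point $\gamma_i(y)$. The maps $\gamma_i:Q\to Q$ are $\frac23$-Lipschitz, and $f\circ\gamma_i=\mathrm{id}$.

If the $x$-coordinates of $y$ lie in $(0,1)$, so do those of every $m_r(y)$, and therefore the points $\gamma_i(y)$ are distinct. By continuity, for every $y$ in $Q$ they list $f^{-1}(y)$ with multiplicity. For $z$ in $f^{-1}(y)$ we have $g^n(z)=m_{r(z)}(y)$, and $\gamma_i(y)=z$ if and only if $\gamma_i^0(g^n(z))=z$. Hence
\begin{equation}\label{sameindex}
\operatorname{ind}_f(z)=\operatorname{ind}_{g^n}(z)\qquad\text{for }z\in f^{-1}(Q).
\end{equation}

Next we show $K_f\subseteq Q$. The Euclidean distance $\varphi$ to $Q$ is convex, so the functions $\varphi_j(y)=\max\{\varphi(z):f^j(z)=y\}$ are plurisubharmonic on $V$. They vanish on $Q$. The set $Q$ contains an open subset of $\RR^{M+l}$, so it is not pluripolar. By the two-constants theorem \cite[Chapter 4]{Kli}, there is $\kappa<1$ such that $\sup_Uu\leq\kappa\sup_Vu$ for every plurisubharmonic $u\geq0$ vanishing on $Q$. Thus
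$$\sup_V\varphi_{j+1}=\sup_U\varphi_j\leq\kappa\sup_V\varphi_j,$$
and $\varphi=0$ on $K_f$. The same argument gives $K_g\subseteq Q$.

It follows that $K_f$ is covered by the sets $\gamma_{i_1}\cdots\gamma_{i_j}(K_f)$. Their diameters tend to zero, and $f^j$ maps each of them onto $K_f$. So $f$ is exact on $K_f$. The closed, non-empty, totally invariant subset $J_f$ must then equal $K_f$.

Let $z\in J_f$ be critical. By \eqref{sameindex}, $z\in\mathcal W_n$, so some $x$-coordinate of $m_{r(z)}(f(z))=g^n(z)$ is $0$ or $1$. This forces $\rho(z)=0$. A zero of $\rho$ in $Q$ has the same orbit under $f$ and $g^n$, so it lies in $K_f$ if and only if it lies in $K_g$. Together with \eqref{sameindex}, this proves both inclusions in the formula for $C_{f,J_f}$.

Finally, let $g$ be regular and $\deg\rho\leq2^n$. The homogeneous polynomials defining $f$ are close to those defining $g^n$, so they have no common zero except the origin. The resulting endomorphism has topological degree $D$, so all preimages of $V$ lie in $U$. The two equilibrium measures are then limits of the same pullbacks. All our conditions on $\varepsilon$ are uniform in $c$.
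\end{proof}

\begin{thm}\label{quadratic}
Every unital UCT Kirchberg algebra with split unit and finitely generated $K$-theory is $\OO_{f,J_f}$ for a degree two endomorphism $f$ of some $\PP^k$.
\end{thm}
\begin{proof}
Write $K_0=\ZZ[1]\oplus G_0$ and $K_1=G_1$. There is a finite wedge $L$ of spheres and Moore spaces with $\rK^0(L)\simeq G_0$ and $K^1(L)\simeq G_1$. After barycentric subdivision, $L$ is a \emph{flag complex}: every set of pairwise adjacent vertices spans a simplex. Number its vertices $1,\dots,k$. Apply Proposition \ref{opening} with $g=T$ on $\CC^k$, $n=1$, and
$$\rho=\sum x_ix_j,\qquad\text{summed over the non-adjacent pairs }i<j.$$
The zeros of $\rho$ in $K_g=[0,1]^k$ are the points whose support is empty or a simplex, and $T$ preserves this set.

So $C_{f,J_f}$ is the union of the polyhedra $A_j=\{\rho=0,\ x_j=\frac12\}$. An intersection $\bigcap_{j\in\sigma}A_j$ is non-empty exactly when $\sigma$ is a simplex, and it is then star-shaped about $\frac12 1_\sigma$. By the Nerve Theorem, $C_{f,J_f}$ is homotopy equivalent to $L$. Now apply Theorem \ref{formula}, Proposition \ref{kirchberg} and the Kirchberg--Phillips Theorem.
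\end{proof}

\section{Maps from Weierstrass families}\label{secW}
Define $w:[0,1]\to[0,1]$ by
$$w(z)=\sum_{n\geq0}\lambda^{-n-1}T^n(z).$$
Since $T^n(\sin^2\theta)=\sin^2(2^n\theta)$, this is a Weierstrass function in the variable $\theta$. We apply $w$ to vectors coordinatewise.

\begin{defn}
Let $R=[0,1]^\ell$. A \emph{Weierstrass family} consists of sets
$$X_c=\{\xi\in R:(c,\xi,w(a(c,\xi)))\in S\},\qquad c\in[0,1],$$
each containing the face $\{\xi_1=0\}$. Here $a:[0,1]\times R\to[0,1]^m$ is continuous and semi-algebraic, $m\geq1$, and $S\subseteq[0,1]\times R\times[0,1]^m$ is closed and semi-algebraic.
\end{defn}

In this section we show that the $K$-theory of any Weierstrass family is realized by a family of holomorphic maps. In both constructions we take $\varepsilon$ rational.

\begin{prop}\label{realizeI}
For every Weierstrass family there is a family of polynomial-like maps $f_c$, exact on $J_{f_c}=K_{f_c}$, such that $(K_0,[1],K_1)$ of $\OO_{f_c,J_{f_c}}$ is
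$$(\ZZ\oplus\rK^0(X_c),\ (1,0),\ K^1(X_c)).$$
\end{prop}
\begin{proof}
Apply Lemma \ref{slack} to $\{(c,a,\xi,s):a=a(c,\xi),\ (c,\xi,s)\in S\}$, with $s$ ranging over $[-1,2]^m$. This gives a polynomial $h_c(a,\xi,s,u)$. Let $g$ be the model of type (I) with coordinates $x=(a,\xi,u,\zeta)$. Since $w(Ta)=\lambda w(a)-a$, the map $g$ multiplies $s-w(a)$ by $\lambda$. So $K_g$ is the graph $s=w(a)$ over $[0,1]^M$, and we identify it with this cube. Put
$$\rho=\zeta(1-\zeta)\,\xi_1\big((2\zeta-1)^2+h_c\big).$$
The map $g$ sends the zeros of $\rho$ in $Q$ into the invariant set $\{\zeta(1-\zeta)\xi_1=0\}$. So Proposition \ref{opening} applies with $n=1$. The critical set it gives is $Z=Z_0\cup Z_1$, where
$$Z_0=\mathcal W_1\cap\big(\{\zeta=0\}\cup\{\xi_1=0\}\cup\{\zeta=1\}\big),\qquad Z_1=\{\zeta=\tfrac12,\ h_c=0\}\simeq X_c.$$

The intersection of $\mathcal W_1$ with a face of positive dimension is star-shaped about the centre of that face. So $Z_0$ is a chain of three contractible polyhedra, in which consecutive ones have contractible intersection and the outer two are disjoint. Hence $Z_0$ is contractible. So is $Z_0\cap Z_1$, which is the face $\{\xi_1=0\}$ of $R$. By excision, $\rK^*(Z)\simeq\rK^*(X_c)$. Now apply Theorem \ref{formula}.
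\end{proof}

A model of type (I) with $m\geq1$ does not extend to projective space. A model of type (II) does, but its Julia set is a Cantor set of graphs. We will cut it so that only one of these graphs contributes anything besides a free group.

\begin{prop}\label{realizeII}
For every Weierstrass family there are $k$, $d$ and a family $f_c$ of endomorphisms of $\PP^k$ of degree $d$ such that $\OO_{f_c,J_{f_c}}$ is a unital UCT Kirchberg algebra with $(K_0,[1],K_1)$ equal to
$$(\ZZ\oplus\ZZ^\infty\oplus K^1(X_c),\ (1,0,0),\ \rK^0(X_c)).$$
\end{prop}
\begin{proof}
Repeating a component of $a$ if necessary, we may assume that $m$ is even. Let $g$ be a model of type (II). Its coordinates other than $a,y^\pm$ will be specified below.

\emph{Step 1: the Julia set of $g$.} Let $\Sigma=\{-,+\}^{\NN_0}$, and write $\omega'$ for the shift of $\omega\in\Sigma$. The two operators $\varphi\mapsto\psi_\pm(\varphi\circ T+\beta)$ are contractions on the continuous functions $[0,1]^M\to[-1,2]$. So there are unique such functions $s_\omega$ with
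$$s_\omega=\psi_{\omega_0}(s_{\omega'}\circ T+\beta).$$
They depend only on $(a,y^\pm)$, and $(x,\omega)\mapsto(x,s_\omega(x))$ is a homeomorphism $[0,1]^M\times\Sigma\to K_g$.

In the maximum norm on the variables $x$, the first two derivatives of $T$ are bounded by $4$ and $8$, and those of $\beta$ by $3$ and $4$. If those of $\varphi$ are bounded by $1$, then those of $\psi_\pm(\varphi\circ T+\beta)$ are bounded by $14/\Lambda$ and $105/\Lambda$, hence by $1$. It follows that each $s_\omega$ is $C^1$ with $1$-Lipschitz derivative.

Let $\omega^-=(-,-,\dots)$. On the invariant set $\{y^+=y^-=0\}$ we have $\beta=0$. Therefore $s_{\omega^-}=0$ there, while $s_\omega>0$ for $\omega\neq\omega^-$. On this set, $\phi=\partial s_{\omega^-}/\partial y_i^\pm$ is a bounded solution of $\Lambda\phi(a)=4\phi(Ta)\pm a_i/m$. Hence
\begin{equation}\label{derivative}
\frac{\partial s_{\omega^-}}{\partial y_i^\pm}\Big|_{y^+=y^-=0}=\pm\frac{w(a_i)}{4m}.
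\end{equation}

\emph{Step 2: the slice.} Let $P=R\times[0,1]^m$. Let $\delta_c(\xi,b)$ be the distance from $(c,\xi,b)$ to $S$, and define $\Psi:P\to\RR^{1+m}$ by
$$\Psi(\xi,b)=\big(\delta_c(\xi,b),\ w(a(c,\xi))-b\big).$$
We identify the zero set of $\Psi$ with $X_c$.

Let $\Delta=P\times S^m\times[0,1]$, with points $(\xi,b,v,r)$ and $v=(v_0,\dots,v_m)$. Embed $\Delta$ in a cube using the coordinates $\xi$, $b$, $(1+v_i)/2$ and $r$, together with
$$a=a(c,\xi),\qquad y_i^\pm=r(1\pm v_i)/2\quad(1\leq i\leq m).$$
For an integer $L$, put
$$H=4ms+r\Big(v_0\delta_c(\xi,b)-\sum_{i=1}^mv_ib_i\Big)-Lr^2.$$
Substituting $s=s_\omega$ makes $H$ a continuous function on $\Delta\times\Sigma$. By Step 1 we can choose $L$, independently of $c$, so that $H$ is strictly concave in $r$ and negative at $r=1$. Let $Z_1=\{H\leq0\}$ and $A=\{H>0\}$.

If $\omega\neq\omega^-$, then $H>0$ at $r=0$. So $H$ is positive exactly on an interval $[0,r_0)$, where $r_0$ depends continuously on the other variables. This open part of $A$ is thus homeomorphic to a product with $[0,1)$, and its $K$-theory is zero.

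If $\omega=\omega^-$, then at $r=0$ we have $H=0$ and, by \eqref{derivative}, $\partial H/\partial r=\langle v,\Psi(\xi,b)\rangle$. When this number is positive, $H$ is positive exactly on an interval $(0,r_0)$, again with $r_0$ continuous. Otherwise $H$ is nowhere positive. This closed part of $A$ is therefore homeomorphic to
$$\{(\xi,b,z)\in P\times\RR^{m+1}:\langle z,\Psi(\xi,b)\rangle>0\}\simeq(P\setminus X_c)\times\RR^{m+1}.$$
The last homeomorphism takes the logarithm of the component of $z$ in the direction of $\Psi$. Since $m$ is even and $P$ is contractible,
$$K^{i+1}(A)\simeq K^i(P\setminus X_c)\simeq\rK^{i+1}(X_c).$$

The set $Z_1$ contains the deformation retract $\{r=1\}$ of $\Delta\times\Sigma$. So the restriction $K^*(\Delta\times\Sigma)\to K^*(Z_1)$ is split injective, with cokernel $K^{*+1}(A)$. As $K^0(S^m\times\Sigma)\simeq\ZZ^\infty$ and $K^1(S^m\times\Sigma)=0$, we get
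\begin{equation}\label{slice}
K^0(Z_1)\simeq\ZZ^\infty\oplus K^1(X_c),\qquad K^1(Z_1)\simeq\rK^0(X_c).
\end{equation}

\emph{Step 3: the endomorphism.} The triples consisting of $c$, a point of the embedded copy of $\Delta$, and $s\in[-1,2]$ with $H\leq0$ form a compact semi-algebraic set. Let $h_c$ be the polynomial given by Lemma \ref{slack}, with new variables $u$. Let $x$ consist of the coordinates from Step 2, the variables $u$, and one more variable $\zeta$. We arrange that their number $M$ is even. Put
$$\rho=\zeta\big((2\zeta-1)^2+h_c\big),$$
and choose $n\geq2$ with $d=2^n\geq\deg\rho$.

The map $g^n$ sends the zeros of $\rho$ in $Q$ into the invariant set $\{\zeta=0\}$. So Proposition \ref{opening} gives a family $f_c$ of endomorphisms of $\PP^{M+1}$, and Proposition \ref{kirchberg} applies to them. Since $\frac12$ is critical for $T^n$ and $0$ is not,
$$C_{f_c,J_{f_c}}\simeq(\mathcal W\times\Sigma)\sqcup Z_1.$$
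Here $\mathcal W$ is the set of points in $[0,1]^{M-1}$ having a coordinate that is critical for $T^n$.

The complement of $\mathcal W$ in this cube is a finite disjoint union of products of $M-1$ open or half-open intervals. As $M-1$ is odd, $K^0(\mathcal W)$ is free and $K^1(\mathcal W)=0$. The same then holds for $\mathcal W\times\Sigma$. The result follows from \eqref{slice} and Theorem \ref{formula}, with base point in $\mathcal W\times\Sigma$.
\end{proof}

\section{A universal Weierstrass family}\label{secuniversal}
We first enlarge our supply of functions. For $\phi$ in $\QQ[z,t]$ with $\phi(0,0)=0$, put
$$W^\phi(z,t)=\sum_{n\geq0}\lambda^{-n-1}\phi(T^nz,T^nt),\qquad z,t\in[0,1].$$

\begin{lemma}\label{trig}
$W^\phi$ is a finite rational linear combination of functions $w\circ a$, with $a:[0,1]^2\to[0,1]$ continuous and semi-algebraic.
\end{lemma}
\begin{proof}
The function $\phi(\sin^2\alpha,\sin^2\theta)$ is a rational combination of the functions $\cos2(i\alpha+j\theta)$ with $i,j\in\ZZ$. It vanishes at the origin, so it equals $\sum r_{ij}\sin^2(i\alpha+j\theta)$ with $r_{ij}\in\QQ$. Substituting $(2^n\alpha,2^n\theta)$ and summing over $n$ gives
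$$W^\phi(\sin^2\alpha,\sin^2\theta)=\sum r_{ij}\,w(\sin^2(i\alpha+j\theta)).$$
For $\alpha,\theta\in[0,\pi/2]$, the function $\sin^2(i\alpha+j\theta)$ is a polynomial in $\sqrt z,\sqrt{1-z},\sqrt t,\sqrt{1-t}$.
\end{proof}

So closed semi-algebraic conditions on values of the functions $W^\phi$ may be used to define Weierstrass families. The next lemma is where $p$ is chosen.

\begin{lemma}\label{signs}
The following holds for all sufficiently large $p$. Let $\frac13\leq|a_n|\leq3$ for $n\geq0$, and let
$$F(\theta)=\sum_{n\geq0}a_n\big(2^{-n}\sin^2(2^n\theta)\big)^p,\qquad I_n=2^{-n}[\pi/6,\pi/3].$$
Then $F$ has the sign of $a_n$ at the right endpoint of $I_n$. It has no zero in $I_n$ if $a_na_{n+1}>0$, and exactly one otherwise.
\end{lemma}
\begin{proof}
Put $x=2^n\theta\in[\pi/6,\pi/3]$ and $v_j(x)=2^{-j}\sin^2(2^jx)$, so that $2^{np}F=\sum_{j\geq-n}a_{n+j}v_j^p$. We have $|v_j'|\leq1$ and $v_1\geq\frac38$. For $j\geq2$ we have $v_j\leq2^{-j}\leq(\frac23)^{j-1}v_1$. For $j<0$ we have $v_j/v_{j+1}=1/(2\cos^2(2^jx))\leq\frac23$. Therefore
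$$\frac{2^{np}F}{v_0^p+v_1^p}=a_n\sigma+a_{n+1}(1-\sigma)+E,\qquad\sigma=\frac1{1+(2\cos^2x)^p},$$
where $|E|+|E'|\leq Cp(2/3)^p$ for an absolute constant $C$.

For large $p$, $\sigma$ is close to $1$ at $\pi/3$ and close to $0$ at $\pi/6$. This gives the signs at the endpoints. There is also clearly no zero when $a_na_{n+1}>0$.

Suppose $a_na_{n+1}<0$. At any zero we have $\sigma\in[\frac1{20},\frac{19}{20}]$, and so $\sigma'=2p\tan(x)\sigma(1-\sigma)\geq p/25$. Thus the derivative of the right hand side has the sign of $a_n$ at every zero. So there is exactly one zero.
\end{proof}

Let $W_c(t)=W^\phi(c,t)$ for $\phi=(5z-2)t^p$. We describe subsets of $(0,\frac12)$ in the scale $u=-\log_4t$.

\begin{lemma}\label{oracle}
Let $m_j,n_j$ be finitely or infinitely many integers with $m_1\geq5$, $n_j\geq m_j+1$ and $m_{j+1}\geq n_j+2$. There is $c$ in $[0,1]$ such that $\{t\in(0,\frac12):W_c(t)>0\}$ is, in the scale $u$, a disjoint union of intervals $(m_j',n_j')$ with $|m_j'-m_j|\leq2$ and $|n_j'-n_j|\leq2$.
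\end{lemma}
\begin{proof}
Let $P_n=[\frac12,\frac89]$ if $n=m_j$, let $P_n=[\frac12,1]$ if $m_j<n\leq n_j$, and let $P_n=[0,\frac13]$ for all other $n\geq0$. Then $T(P_n)\supseteq P_{n+1}$ for all $n$. So there is $c$ with $T^nc\in P_n$ for all $n$. It is unique, since $T$ doubles angles on each half of $[0,1]$.

The numbers $a_n=5T^nc-2$ satisfy $\frac13\leq|a_n|\leq3$, and they are positive exactly when $n\in\bigcup_j[m_j,n_j]$. We have $\lambda W_c(\sin^2\theta)=F(\theta)$, and $|u-n|\leq1$ for $\theta$ in $I_n$. By Lemma \ref{signs}, there is one sign change in each $I_{m_j-1}$ and each $I_{n_j}$, and there are no other zeros in $(0,\pi/3]$.
\end{proof}

\begin{thm}\label{universal}
There is a Weierstrass family such that, for any countable abelian groups $G_0,G_1$, some $c$ satisfies $\rK^0(X_c)\simeq G_0$ and $K^1(X_c)\simeq G_1$.
\end{thm}
\begin{proof}
For $1\leq i\leq5$, let
$$B_i=\{t\in(0,\tfrac12):W_c(t)>0\text{ and }W_c(4^{-1000i}t)>0\}.$$
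Let $R=[0,1]^8$, with coordinates $(q_1,\dots,q_4,t_1,\dots,t_4)$. Let $U_c$ be the set of points of the sphere $\partial R$ such that, for all $i\neq j$,
\begin{enumerate}
\item $q_i>0$ and $0<t_i<\frac12$,
\item if $q_i\geq\frac12$ then $t_i\in B_i$, and
\item if $q_i,q_j\geq\frac12$ then $t_it_j\in B_5$.
\end{enumerate}
This set is open in $\partial R$. By Lemma \ref{trig}, $X_c=\partial R\setminus U_c$ is a Weierstrass family.

Now fix $G_0$ and $G_1$. Write $G_1$ as the quotient of a countable free abelian group by a subgroup, and attach discs to a wedge of circles along a basis of that subgroup. This gives a $2$-complex whose only reduced homology is $H_1\simeq G_1$. Take its wedge with the suspension of the corresponding complex for $G_0$, triangulate, and subdivide barycentrically. We obtain a countable flag complex $L$ whose only reduced homology is $H_1(L)\simeq G_1$ and $H_2(L)\simeq G_0$. Its vertices are coloured $1,\dots,4$, with adjacent vertices of different colours. We will choose $c$ so that $U_c$ is homotopy equivalent to $L$.

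Number the vertices $v=1,2,\dots$ and put $b_v=10^{v+4}$. Call $b_v$ a \emph{mark} of radius $10$, whose \emph{type} is the colour of $v$. For each edge $\{v,v'\}$, call $b_v+b_{v'}$ a mark of radius $30$ and type $5$. All the numbers $b_v$ and $b_v+b_{v'}$, for $v<v'$, are distinct multiples of $10^5$. Choose $c$ by Lemma \ref{oracle}, using the two blocks
$$[b-r,b+r],\qquad[b+1000i-r,b+1000i+r]$$
for each mark $b$ of radius $r$ and type $i$.

The centres of two blocks differ by $1000i$ only if the blocks belong to one mark of type $i$. So in the scale $u$, the set $B_i$ consists of one open interval for each mark $b$ of type $i$. This interval contains $(b-r+2,b+r-2)$ and is contained in $(b-r-2,b+r+2)$.

Let $N_v\subseteq(0,\frac12)$ be the interval belonging to $b_v$. If $v\ne v'$, $t\in N_v$ and $t'\in N_{v'}$, then $-\log_4(tt')$ is within $24$ of $b_v+b_{v'}$. Hence
\begin{equation}\label{edge}
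tt'\in B_5\quad\text{if and only if}\quad v\text{ and }v'\text{ are adjacent}.
\end{equation}

For a vertex $v$ of colour $i$, let $O_v=\{(q,t)\in U_c:q_i>\frac12,\ t_i\in N_v\}$. These open sets cover $U_c$, because $\max_iq_i=1$ on $U_c$. Suppose $O_\sigma=\bigcap_{v\in\sigma}O_v$ is non-empty. Then the vertices in $\sigma$ have distinct colours, and by \eqref{edge} they are pairwise adjacent. So $\sigma$ is a simplex.

Conversely, let $\sigma$ be a simplex with set of colours $I$, and let $v(i)$ be its vertex of colour $i$. By \eqref{edge}, $O_\sigma$ contains the non-empty convex set
$$\{q_i=1,\ t_i\in N_{v(i)}\text{ for }i\in I;\quad 0<q_j,t_j<\tfrac12\text{ for }j\notin I\}.$$
We can deform $O_\sigma$ within itself into this set. First increase the $q_i$ with $i\in I$ to $1$. Then shrink the other $q_j$ to a quarter of their values. No new condition becomes active in either step. So $O_\sigma$ is contractible, and the Nerve Theorem \cite[Corollary 4G.3]{Hat} shows that $U_c$ is homotopy equivalent to $L$.

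By Alexander duality in $\partial R\simeq S^7$ \cite[Section 6.2]{Spa}, the reduced \v Cech cohomology of $X_c$ is $G_0$ in degree $4$, $G_1$ in degree $5$, and zero otherwise. The Atiyah--Hirzebruch spectral sequence holds for $X_c$, as the direct limit of those for polyhedral neighbourhoods. Its reduced form has no room for differentials or extension problems. So $\rK^0(X_c)\simeq G_0$ and $K^1(X_c)\simeq G_1$.
\end{proof}

We can now prove our two realization theorems.

\begin{thm}\label{main}
There is a family $f_c$ of endomorphisms of a fixed $\PP^k$, of fixed degree, whose algebras $\OO_{f_c,J_{f_c}}$ are unital UCT Kirchberg algebras and realize $(\ZZ\oplus\ZZ^\infty\oplus G_0,(1,0,0),G_1)$ for all countable abelian groups $G_0,G_1$.
\end{thm}
\begin{proof}
Apply Proposition \ref{realizeII} to the family of Theorem \ref{universal}, exchanging the roles of $G_0$ and $G_1$.
\end{proof}

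\begin{thm}\label{range}
A $C^*$-algebra is isomorphic to $\OO_{f,J_f}$ for a polynomial-like map which is exact on $J_f=K_f$ if and only if it is some $\OO_n$, $2\leq n<\infty$, or a unital UCT Kirchberg algebra with split unit. One family realizes all algebras of the second kind.
\end{thm}
\begin{proof}
We use the Kirchberg--Phillips Theorem throughout. Necessity follows from Proposition \ref{kirchberg} and Theorem \ref{formula}. For large $C$, the critical point of $z^n+C$ escapes, and this map gives $\OO_n$. Proposition \ref{realizeI}, applied to the family of Theorem \ref{universal}, gives all the other algebras.
\end{proof}

\section{Applications}\label{secapp}
\subsection{The complexity of the isomorphism problem}
\begin{cor}\label{borel}
For the family of Theorem \ref{main}, isomorphism of countable graphs is Borel reducible to the relation $\OO_{f_c,J_{f_c}}\simeq\OO_{f_{c'},J_{f_{c'}}}$. This relation is not Borel.
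\end{cor}
\begin{proof}
For an abelian group $G$ with underlying set $\NN$, let $c(G)$ be the parameter constructed for $(G_0,G_1)=(0,G)$. We check that it can be chosen in a Borel way.

Consider the kernel of the canonical map $\bigoplus_\NN\ZZ\to G$. For each $n$, among its elements whose last non-zero entry is positive and in position $n$, take those for which this entry is least. If there are any, choose the first in a fixed enumeration. The chosen elements form a basis. The complex $L$ and its marks are obtained from this basis by a fixed procedure. The point $c$ in Lemma \ref{oracle} depends continuously on the sequence $(P_n)$. So $G\mapsto c(G)$ is Borel.

By the Kirchberg--Phillips Theorem, $c(G)$ and $c(G')$ give isomorphic algebras if and only if $G\simeq G'$. Paolini and Shelah \cite{PS} proved that isomorphism of countable graphs, which is not Borel, is Borel reducible to isomorphism of countable torsion-free abelian groups.
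\end{proof}

\subsection{Endomorphisms with rational coefficients}
The parameters used so far store infinitely much information. We now show that the $K$-theory remains out of reach for maps specified by finitely many integers.

\begin{thm}\label{undecidable}
Let $\mathcal A\subseteq\NN$ be computably enumerable. There is a family $f_c$ of endomorphisms of a fixed $\PP^k$, of fixed degree, such that for $N\geq1$ and $f=f_{1/N}$,
$$K_1(\OO_{f,J_f})\neq0\quad\text{if and only if}\quad N\in\mathcal A.$$
The algebras with $N\notin\mathcal A$ are all isomorphic. Taking $\mathcal A$ non-computable gives Theorem 7.
\end{thm}
\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich Theorem \cite{Mat}, there is an integer polynomial $P_0(N,x_1,\dots,x_j)$, with $j\geq1$, that has a zero $x\in\ZZ^j$ exactly when $N\in\mathcal A$. Put $r=2j$ and
$$P=P_0^2+\sum_{i=1}^j(x_{j+i}-x_i^6)^2.$$
Any rational zero of $P(N,\cdot)$ with a common denominator less than $64$ is integral.

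Let $e=\deg P$, $\eta=1/(4e)$ and $\phi=zt^p$. Fix a small rational $s_0>0$, depending only on $P$. Let $U_c$ be the open set of $(s,y)\in(0,s_0)\times(-1,1)^r$ such that, writing $y_0=s$,
$$c>s^\eta,\qquad|P(1/c,\,y_1/s,\dots,y_r/s)|<s^{1/4},$$
$$|y_i|<s^{1-\eta}\quad\text{and}\quad W^\phi(y_i^2,s^4)<\lambda s^{3p}\qquad(0\leq i\leq r).$$
Let $X_c$ be its complement in $[0,1]\times[-1,1]^r$. After rescaling this box, Lemma \ref{trig} shows that $X_c$ is a Weierstrass family. Let $f_c$ be given by Proposition \ref{realizeII}. Then
$$K_1(\OO_{f_c,J_{f_c}})\simeq\rK^0(X_c)\simeq K^1(U_c).$$

If $U_c$ is empty, the invariant of the algebra is $(\ZZ\oplus\ZZ^\infty,(1,0),0)$. Otherwise $U_c$ contains an open ball $B$. The isomorphism $K^1(B)\to K^1(\RR^{1+r})\simeq\ZZ$ factors through $K^1(U_c)$, which is therefore non-zero. It remains to show that $U_{1/N}\neq\emptyset$ if and only if $N\in\mathcal A$.

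Suppose $P(N,x)=0$ with $x\in\ZZ^r$. For large $m$, put $s=\sin(2^{-m}\pi)$ and $y_i=\sin(2^{-m}\pi x_i)$. Then $T^n(y_i^2)=0$ for $n\geq m$ and $0\leq i\leq r$. Since $T^nt\leq4^nt$,
$$W^\phi(y_i^2,s^4)\leq\lambda^{-1}\sum_{n<m}2^{np}s^{4p}\leq\lambda^{-1}(2^ms)^ps^{3p}<\lambda s^{3p}.$$
Also $y_i/s=x_i+O(s^2)$. So $(s,y)\in U_{1/N}$ once $m$ is large.

Conversely, let $(s,y)\in U_{1/N}$ and $\alpha_i=\arcsin y_i$. All implied constants below depend only on $P$. If $2^ns^2\leq1$, then $T^n(s^4)\geq4^{n-1}s^4$. The terms of the series $W^\phi(y_i^2,s^4)$ are non-negative, so its $n$th term gives
$$\sin^2(2^n\alpha_i)<\Big(\frac{16}{2^ns}\Big)^p.$$
Let $m$ be least with $2^ms\geq64$, and let $m'$ be greatest with $2^{m'}s^2\leq1$. For $m\leq n\leq m'$, the distance from $2^n\alpha_i/\pi$ to $\ZZ$ is less than $\frac14$. So this distance doubles at each step, and there are integers $M_i$ with
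$$2^m\alpha_i/\pi=M_i+O(2^{m-m'})=M_i+O(s).$$

Since $\alpha_i=y_i+O(|y_i|^3)$ and $|y_i|<s^{3/4}$, we also have $2^my_i/\pi=M_i+O(s)$. As $64\leq2^ms<128$, it follows that $20\leq M_0\leq41$ and $y_i/s=M_i/M_0+O(s^{1-\eta})$. The numbers $N$ and $|y_i/s|$ are less than $s^{-\eta}$. Therefore
$$|P(N,M_1/M_0,\dots,M_r/M_0)|\leq s^{1/4}+O(s^{1-e\eta})<41^{-e},$$
provided $s_0$ was chosen small enough. The left hand side lies in $M_0^{-e}\ZZ$, so it is zero. This zero of $P(N,\cdot)$ has a common denominator less than $64$. It is therefore integral, and $N\in\mathcal A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKL} K. Bardadyn, B. K. Kwa\'sniewski and A. V. Lebedev, \emph{$C^*$-algebras associated to transfer operators for countable-to-one maps}, arXiv:2202.03802.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.
\bibitem{Con} A. Connes, \emph{Noncommutative Geometry}, Academic Press, San Diego, 1994.
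\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20}, 1139--1183 (1984).
\bibitem{DM} V. Deaconu and P. S. Muhly, \emph{$C^*$-algebras associated with branched coverings}, Proc. Amer. Math. Soc. \textbf{129}, 1077--1086 (2001).
\bibitem{DS03} T.-C. Dinh and N. Sibony, \emph{Dynamique des applications d'allure polynomiale}, J. Math. Pures Appl. \textbf{82}, 367--423 (2003).
\bibitem{DS10} T.-C. Dinh and N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math. \textbf{1998}, Springer, 165--294 (2010).
\bibitem{FHW} A. Fornasiero, P. Hieronymi and E. Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317}, 758--785 (2017).
\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.
\bibitem{HR} S. L. Hruska and R. K. W. Roeder, \emph{Topology of Fatou components for endomorphisms of $\mathbb{CP}^k$: linking with the Green's current}, Fund. Math. \textbf{210}, 73--98 (2010).
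\bibitem{Hum} J. B. Hume, \emph{The K-theory of the $C^*$-algebras associated to rational functions}, arXiv:2307.13420.
\bibitem{KW05} T. Kajiwara and Y. Watatani, \emph{$C^*$-algebras associated with complex dynamical systems}, Indiana Univ. Math. J. \textbf{54}, 755--778 (2005).
\bibitem{KW06} T. Kajiwara and Y. Watatani, \emph{$C^*$-algebras associated with self-similar sets}, J. Operator Theory \textbf{56}, 225--247 (2006).
\bibitem{Kas} G. G. Kasparov, \emph{The operator K-functor and extensions of $C^*$-algebras}, Math. USSR Izv. \textbf{16}, 513--572 (1981).
\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217}, 366--401 (2004).
\bibitem{Kli} M. Klimek, \emph{Pluripotential Theory}, Oxford Univ. Press, 1991.
\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45}, 209--259 (2006).
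\bibitem{MT} P. S. Muhly and M. Tomforde, \emph{Topological quivers}, Internat. J. Math. \textbf{16}, 693--755 (2005).
\bibitem{Nek} V. Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. reine angew. Math. \textbf{630}, 59--123 (2009).
\bibitem{PS} G. Paolini and S. Shelah, \emph{Torsion-free abelian groups are Borel complete}, Ann. of Math. \textbf{199}, 1177--1224 (2024).
\bibitem{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{5}, 49--114 (2000).
\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\ZZ$}, Fields Inst. Commun. \textbf{12}, 189--212 (1997).
\bibitem{Ric} D. Richardson, \emph{Some undecidable problems involving elementary functions of a real variable}, J. Symbolic Logic \textbf{33}, 514--520 (1968).
\bibitem{Spa} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, New York, 1966.
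\end{thebibliography}
\end{document}
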